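\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\D}{\mathbb D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Neumann eigenvalues of domains with holes]{Sharp bounds for the Neumann eigenvalues of multiply connected domains in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a domain of any finite connectivity in $\mathbb R^2$ or $\mathbb H^2$, and let $\Omega^\star$ be the round annulus determined by the areas of $\Omega$ and of one of its holes. We prove that $1/\mu_2(\Omega)+1/\mu_3(\Omega)\geq 2(1-b^2)/\mu_2(\Omega^\star)$, where $b\in[0,1)$ measures how unbalanced $\Omega$ is around that hole. On $\mathbb S^2$ the same holds for doubly connected domains, and for all other domains under an area condition which cannot be dropped. This extends a theorem of Provenzano and Savo on balanced doubly connected domains. It follows that annuli maximise $\mu_2$ among centrally symmetric plane domains with given area and given area of the central hole. We show that this is false in every dimension $n\geq3$, and we compute the supremum of $\mu_2$ for unbalanced doubly connected plane domains. We also prove that the cap is optimal among spherical domains whose complement has a component at least as large as the domain.
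\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For $K=-1,0,1$ let $M_K$ be, respectively, the hyperbolic plane $\mathbb H^2$, the Euclidean plane $\mathbb R^2$ and the unit sphere $\mathbb S^2$. A \emph{domain} is a bounded connected open set with non-empty Lipschitz boundary. The Neumann eigenvalues of $\Delta=-\operatorname{div}\nabla$ on a domain $\Omega$ are
$$
0=\mu_1(\Omega)<\mu_2(\Omega)\leq\mu_3(\Omega)\leq\cdots
$$

By the theorems of Szeg\H{o} \cite{Sz} and Weinberger \cite{W}, the ball is the only maximiser of $\mu_2$ among Euclidean domains of given volume. The geodesic disk is also optimal in $\mathbb H^2$ and inside a hemisphere \cite{Ba,AB}, among spherical domains that avoid a cap of their own area \cite{BMN}, and among simply connected spherical domains \cite{PS1}. It is not optimal among all spherical domains \cite{BLMN,PS1}.

For symmetric domains with a hole one expects a better bound. Anoop, Bobkov and Dr\'abek \cite{ABD} proved that a centrally symmetric domain $\Omega_{out}\setminus\overline{\Omega_{in}}\subset\mathbb R^n$ has $\mu_2$ at most that of the shell $B_\beta\setminus\overline{B_\alpha}$ of the same volume, provided that $B_\alpha\subset\Omega_{in}$; see \cite{VS,AV} for related results. They asked whether the inclusion can be replaced by $|B_\alpha|=|\Omega_{in}|$. Provenzano and Savo recently gave a positive answer for doubly connected domains in dimension two. To state their theorem we fix some notation.

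\begin{defn}\label{def_star}
We write $\omega_0,\omega_1,\dots,\omega_m$ for the components of $M_K\setminus\overline\Omega$. If $K\leq0$, then $\omega_0$ is the unbounded one; if $K=1$, it is any chosen one. The others are the \emph{holes}, numbered in any order. When $m\geq1$, we denote by $\Omega^\star$ the round annulus (the region between two concentric geodesic circles) of area $|\Omega|$ whose inner disk has area $|\omega_1|$.
\end{defn}

\begin{thm}[Provenzano--Savo \cite{PS2}]\label{thm_PS}
Let $\Omega\subset M_K$ be smooth and doubly connected, and represent it as a cylinder $(-L,L)\times\mathbb S^1$ with metric $\rho^2(dz^2+d\theta^2)$. If
\begin{equation}\label{PSbal}
\int_{\mathbb S^1}\rho^2(z,\theta)e^{i\theta}d\theta=0\quad\text{for every }z,
\end{equation}
then $\mu_2(\Omega)\leq\mu_2(\Omega^\star)$, with equality only for round annuli.
\end{thm}

We extend this theorem to arbitrary connectivity, replace $\mu_2$ by the harmonic mean of $\mu_2$ and $\mu_3$, and replace the hypothesis \eqref{PSbal} by a correction factor. A domain with $m\geq1$ has a conformal map $\Phi$, unique up to rotations, onto an annulus $\{r<|w|<1\}$ with $m-1$ concentric circular slits, such that $\bd\omega_0$ and $\bd\omega_1$ correspond to the outer and the inner circle (Theorem \ref{koebe}). Put $e^{i\Theta}=\Phi/|\Phi|$.

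\begin{defn}\label{def_b}
Let $u>0$ minimise $\int_\Omega|d(ue^{i\Theta})|^2/\int_\Omega u^2$ among real functions of $|\Phi|$; it is unique up to a factor (Section \ref{sec_radial}). The \emph{imbalance} of $\Omega$ around $\omega_1$ is
$$
b=\frac{\left|\int_\Omega ue^{i\Theta}\right|}{\left(|\Omega|\int_\Omega u^2\right)^{1/2}}\in[0,1).
$$
\end{defn}

We shall use the following condition, which is a restriction only for spherical domains with at least three boundary components:
\begin{equation}\label{H}\tag{H}
K\leq0,\qquad\text{or}\qquad m=1,\qquad\text{or}\qquad|\omega_0|\geq|\Omega|+|\omega_1|.
\end{equation}

\begin{thm}\label{main}
Let $\Omega\subset M_K$ be a domain with at least one hole, satisfying \eqref{H}. Then
\begin{equation}\label{main_ineq}
\frac1{\mu_2(\Omega)}+\frac1{\mu_3(\Omega)}\geq\frac{2(1-b^2)}{\mu_2(\Omega^\star)},
\end{equation}
and equality holds exactly when $\Omega$ is congruent to $\Omega^\star$. In particular, if $b=0$, then $\mu_2(\Omega)\leq\mu_2(\Omega^\star)$, with the same equality case.
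\end{thm}

Condition \eqref{PSbal} consists of one complex equation for each level line of $|\Phi|$. By Fubini's theorem it implies the single equation $b=0$, so Theorem \ref{main} contains Theorem \ref{thm_PS}. On the sphere, \eqref{H} cannot be omitted (Remark \ref{rem_H}).

Symmetry also forces $b=0$, and gives bounds for higher eigenvalues. Let $\mu_{k1}$ be the lowest Neumann eigenvalue of $\Omega^\star$ having an eigenfunction of the form $v(r)e^{ik\theta}$ in polar coordinates, and set $\mu_j^\star=\mu_{k1}$ with $k=\lfloor j/2\rfloor$.

\begin{thm}\label{thm_sym}
In the setting of Theorem \ref{main}, suppose that a rotation of order $q\geq2$ preserves $\Omega$, $\omega_0$ and $\omega_1$. Then $b=0$, and
\begin{align}
\mu_j(\Omega)&\leq\mu_j^\star&&\text{for }2\leq j\leq q,\label{sym1}\\
\sum_{j=2}^N\frac1{\mu_j(\Omega)}&\geq\sum_{j=2}^N\frac1{\mu_j^\star}&&\text{for }2\leq N\leq2q-1.\label{sym2}
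\end{align}
All these inequalities are strict unless $\Omega$ is congruent to $\Omega^\star$.
\end{thm}

We have $\mu_j^\star=\mu_j(\Omega^\star)$ for $j=2,3$, and in $\mathbb R^2$ also for $j=4,5$ \cite[Section 2]{ABD}. Hence, for Lipschitz domains in the plane, all the inequalities of \cite[Theorem 1.6]{ABD} hold with $|B_\alpha|=|\Omega_{in}|$, whatever the topology. Moreover, the bound for $\mu_5$ needs only symmetry of some order $q\geq5$, where \cite{ABD} requires order $8$.

The next result compares with a disk and involves no balancing.

\begin{thm}\label{thm_disk}
Let $\Omega\subset M_K$ be a domain and $B$ a geodesic disk of the same area. If $K=1$, assume that some component of $\mathbb S^2\setminus\overline\Omega$ has area at least $|\Omega|$. Then
$$
\frac1{\mu_2(\Omega)}+\frac1{\mu_3(\Omega)}\geq\frac2{\mu_2(B)},
$$
and equality holds exactly when $\Omega$ is a geodesic disk.
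\end{thm}

For $K\leq0$, and inside a hemisphere, this is known by other methods \cite{HLT,YZ}. For simply connected spherical domains it is due to Bandle \cite{Ba} up to area $2\pi$, and to Chen and Yang for all areas (see \cite{HLWZ}). The new case is that of multiply connected spherical domains: the cap which has to lie in the complement in \cite{BMN} may now be a connected set of any shape. For example, the theorem applies to every spherical domain with $\ell$ boundary components and area at most $4\pi/(\ell+1)$.

It is natural to ask whether the annulus remains optimal with no balancing, or for symmetric domains in higher dimension. It is known from an example in \cite{ABD} that balancing cannot simply be dropped. We show that in both situations the size of the hole gives no information at all.

\begin{thm}\label{thm_sup}
Fix $S,h>0$, and let $B$ be a ball of measure $S$ in the space under consideration.
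\begin{enumerate}[i)]
\item If $K=1$, assume that $2S+h\leq4\pi$. The supremum of $\mu_2$ over the doubly connected domains of $M_K$ with $|\Omega|=S$ and $|\omega_1|=h$ equals $\mu_2(B)$, even if $\omega_1$ is required to be a geodesic disk.
\item Let $n\geq3$. Consider the domains $\Omega=\Omega_{out}\setminus\overline{\Omega_{in}}\subset\mathbb R^n$ which are homeomorphic to a shell and symmetric in all coordinate hyperplanes, with $\Omega_{in}$ convex, $|\Omega|=S$ and $|\Omega_{in}|=h$. The supremum of $\mu_2$ over this class equals $\mu_2(B)$.
\end{enumerate}
In both cases the supremum is not attained. In particular, it exceeds the value at the concentric annulus or shell.
\end{thm}

Thus the question of \cite{ABD} has a positive answer for $n=2$ and a negative answer for every $n\geq3$. On the sphere our results are not complete. We do not know the optimal form of \eqref{H}, nor whether the cap maximises $\mu_2$ among all domains of given area at most $2\pi$, a problem posed in \cite{BLMN}.

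\smallskip

The radial eigenvalues, their estimate through the isoperimetric inequality and the bound for the solution of a Riccati equation are ideas of Provenzano and Savo \cite{PS1,PS2}. The use of symmetry to get orthogonality follows \cite{He2,ABD}, and Theorem \ref{thm_disk} follows the transplantation scheme of \cite{Sz,Ba}. The main new ingredient is the use of circular slit maps. Almost all their level lines are closed curves in $\Omega$, so that the isoperimetric inequality still applies, and they can be arranged in a continuous family whose centre moves across the holes. Theorem \ref{thm_sup} is proved by attaching thin walls of exponentially varying thickness. Thin strips also occur in the heuristic ``helmet'' examples of \cite{BLMN}.

\smallskip

{\bf Organization of the paper.} Section \ref{sec_facts} collects the facts we need on slit maps and trial functions. In Section \ref{sec_radial} we define the radial eigenvalues and estimate the level lines. In Section \ref{sec_main} we deduce Theorems \ref{main}, \ref{thm_sym} and \ref{thm_disk} from Theorems \ref{thm_comp} and \ref{thm_centre}, which are proved in Sections \ref{sec_comp} and \ref{sec_centre}. Section \ref{sec_sup} contains the proof of Theorem \ref{thm_sup}.

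\section{Some facts on slit maps and trial functions}\label{sec_facts}

From now on $S=|\Omega|$, and $\D$ is the open unit disk of $\mathbb C$. Conformal maps preserve the orientation. A \emph{slit} is a proper closed arc of a circle centred at $0$.

\subsection{Slit maps}
A domain of $M_K$ is conformal to a plane domain with $m+1$ non-degenerate boundary components. Hence the following classical theorem applies; see \cite[Chapter 15, \S\S5--7]{Co}.

\begin{thm}[Koebe]\label{koebe}
The following conformal maps of $\Omega$ exist, all taking $\bd\omega_0$ to $\bd\D$:
\begin{enumerate}[i)]
\item for each $j\geq1$, a map onto an annulus $\{e^{-T}<|w|<1\}$ minus $m-1$ disjoint slits, taking $\bd\omega_j$ to the inner circle;
\item for each $p\in\Omega$, a map onto $\D$ minus $m$ disjoint slits, taking $p$ to $0$;
\item a map onto $\D$ minus $m$ disjoint closed round disks.
\end{enumerate}
The maps in i) and ii) are unique up to rotations of the target.
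\end{thm}

We call the maps in i) and ii) \emph{slit maps}, with \emph{centre} $\omega_j$ and $p$ respectively. In case ii) we set $T=\infty$.

\subsection{Cylindrical coordinates}
For a slit map $\Phi$, write $\psi=\log|\Phi|$ and $e^{i\Theta}=\Phi/|\Phi|$. The coordinates $(t,\theta)=(\psi,\Theta)$ identify $\Omega$, up to null sets, with $(-T,0)\times\mathbb S^1$ endowed with a metric $\rho^2(dt^2+d\theta^2)$. Set
$$
G(t)=\int_{\mathbb S^1}\rho^2(t,\theta)\,d\theta,\qquad\alpha(t)=|\{\psi<t\}|=\int_{-T}^tG .
$$
The function $G$ is positive and integrable, but may be unbounded. We call $t\in(-T,0)$ \emph{regular} if the circle $|w|=e^t$ contains no slit. Only finitely many values are not regular.

If $g\in H^1(-T,0)$ and $k\in\mathbb Z$, the conformal invariance of the Dirichlet integral shows that $F=g(\psi)e^{ik\Theta}$ belongs to $H^1(\Omega)$, with
\begin{equation}\label{energy}
\int_\Omega|dF|^2=2\pi\int_{-T}^0(g'^2+k^2g^2)\,dt,\qquad\int_\Omega|F|^2=\int_{-T}^0g^2G\,dt.
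\end{equation}
For the same reason, two such functions with different values of $k$ are \emph{Dirichlet-orthogonal}, that is, their differentials are orthogonal in $L^2(\Omega)$.

\subsection{Sums of reciprocals}
We use the variational principle of Hersch \cite{He1}: if $F_1,\dots,F_N\in H^1(\Omega,\mathbb C)$ are non-zero, have mean zero and are pairwise Dirichlet-orthogonal, then
\begin{equation}\label{hersch}
\sum_{j=2}^{N+1}\frac1{\mu_j(\Omega)}\geq\sum_{j=1}^N\frac{\int_\Omega|F_j|^2}{\int_\Omega|dF_j|^2}.
\end{equation}

\section{The radial eigenvalues}\label{sec_radial}

Let $\Phi$ be the slit map with centre $\omega_1$, so that $T<\infty$. For $k\geq1$ define
\begin{equation}\label{kappa}
\kappa_k(\Omega)=\min_{0\neq g\in H^1(-T,0)}\frac{2\pi\int_{-T}^0(g'^2+k^2g^2)\,dt}{\int_{-T}^0g^2G\,dt}.
\end{equation}
The minimum exists because $H^1(-T,0)$ embeds compactly in $C[-T,0]$. A minimiser has an absolutely continuous derivative and satisfies
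\begin{equation}\label{ode}
g''=\Big(k^2-\frac{\kappa_k}{2\pi}G\Big)g,\qquad g'(-T)=g'(0)=0.
\end{equation}
If $g$ is a minimiser, so is $|g|$. By uniqueness for the Cauchy problem, $g$ therefore has no zeros in $[-T,0]$ and is unique up to a factor. We let $g_k$ be a positive minimiser. By \eqref{energy}, the function $u$ of Definition \ref{def_b} is $g_1(\psi)$. Since $ue^{i\Theta}$ is not constant, the Cauchy--Schwarz inequality gives $b<1$.

\subsection{Round annuli and disks}\label{sub_model}
Put
$$
I(a)=\frac{a(4\pi-Ka)}{2\pi}.
$$
The isoperimetric inequality \cite{Os} states that a Jordan curve in $M_K$ enclosing area $a$ has squared length at least $2\pi I(a)$, with equality only for geodesic circles.

For $\Omega^\star$, the level lines of $\psi$ are concentric circles on which $\rho$ is constant. Marking with a star the quantities attached to $\Omega^\star$, we thus have
\begin{equation}\label{Gstar}
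G^\star=I(|\omega_1|+\alpha^\star),\qquad\kappa_k(\Omega^\star)=\mu_{k1}.
\end{equation}
By \cite[Section 6]{PS2}, $\mu_2(\Omega^\star)=\mu_3(\Omega^\star)=\mu_{11}$. In the same way, for a geodesic disk $B$ and the slit map sending its centre to $0$, we have $G_B=I(\alpha_B)$.

\subsection{The level lines of a slit map}

\begin{lem}\label{lem_level}
Let $\Phi$ be any slit map, and let $h\geq0$ be at most the area of its centre. Assume one of the following: $K\leq0$; or $|\omega_0|\geq S+h$; or $m=1$, the centre is $\omega_1$ and $h=|\omega_1|$. Then
\begin{equation}\label{level}
G(t)\geq I(h+\alpha(t))\quad\text{for every regular }t.
\end{equation}
If equality holds for one regular $t$, then $\Omega$ is a round annulus when the centre is a hole, and a geodesic disk when the centre is a point.
\end{lem}

\begin{proof}
For regular $t$, the set $\gamma=\{\psi=t\}$ is an analytic Jordan curve contained in $\Omega$. The sets $\{\psi<t\}$ and $\{\psi>t\}$ are connected and lie on opposite sides of $\gamma$. Let $D_t$ be the side containing the first. It contains the centre and is disjoint from $\omega_0$; in particular it is bounded, and $|D_t|\geq h+\alpha(t)$. By the Cauchy--Schwarz and isoperimetric inequalities,
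\begin{equation}\label{CS}
2\pi G(t)\geq\Big(\int_{\mathbb S^1}\rho(t,\theta)\,d\theta\Big)^2=|\gamma|^2\geq2\pi I(|D_t|).
\end{equation}
It remains to see that $I(|D_t|)\geq I(h+\alpha(t))$. If $K\leq0$, then $I$ is increasing. If $K=1$ and $|\omega_0|\geq S+h$, then
$$
h+\alpha(t)\leq|D_t|\leq4\pi-|\omega_0|\leq4\pi-(h+\alpha(t)),
$$
and $I$ is concave and symmetric about $2\pi$. In the third case $|D_t|=h+\alpha(t)$. This proves \eqref{level}.

Suppose that equality holds. By \eqref{CS}, $\gamma$ is a geodesic circle, with centre $o$ say, and $|d\psi|=1/\rho$ is constant on $\gamma$. So $\psi$ has the same Cauchy data on $\gamma$ as a non-constant harmonic function $\psi_0$ of the distance from $o$. By unique continuation, $\psi=\psi_0$ on $\Omega$ away from their poles. Now $\psi$ tends to a constant at each component of $\bd\Omega$, while $\psi_0$ is strictly monotone in the distance. Each component of $\bd\Omega$ is therefore a circle centred at $o$, and $\Omega$ is a disk or a round annulus. It is a disk exactly when $\psi_0$ is unbounded on $\Omega$, that is, when the centre of $\Phi$ is a point.
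\end{proof}

\section{Proof of Theorems \ref{main}, \ref{thm_sym} and \ref{thm_disk}}\label{sec_main}

The proofs rest on two results. The first compares radial eigenvalues.

\begin{thm}\label{thm_comp}
If $m\geq1$ and \eqref{H} holds, then $\kappa_k(\Omega)\leq\mu_{k1}$ for all $k\geq1$. The inequality is strict unless $\Omega$ is congruent to $\Omega^\star$.
\end{thm}

The second extends Szeg\H{o}'s centre of mass lemma to multiply connected domains. The centre of the map that it provides may be a hole.

\begin{thm}\label{thm_centre}
Let $U:\overline\D\to\mathbb C$ be continuous, with $U(w)=cw$ on $\bd\D$ for some $c>0$. Every domain $\Omega\subset M_K$ has a slit map $\Phi$ such that $\int_\Omega U\circ\Phi=0$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}
Let $F=ue^{i\Theta}-\frac1S\int_\Omega ue^{i\Theta}$. The functions $F$ and $\overline F$ have mean zero and are Dirichlet-orthogonal. Moreover
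$$
\int_\Omega|F|^2=(1-b^2)\int_\Omega u^2,\qquad\int_\Omega|dF|^2=\kappa_1(\Omega)\int_\Omega u^2.
$$
By \eqref{hersch} and Theorem \ref{thm_comp},
$$
\frac1{\mu_2(\Omega)}+\frac1{\mu_3(\Omega)}\geq\frac{2(1-b^2)}{\kappa_1(\Omega)}\geq\frac{2(1-b^2)}{\mu_{11}}=\frac{2(1-b^2)}{\mu_2(\Omega^\star)}.
$$
As $b<1$, equality forces $\kappa_1(\Omega)=\mu_{11}$, so that $\Omega$ is congruent to $\Omega^\star$. Conversely, a round annulus has $b=0$ and $\mu_2=\mu_3$. The last assertion follows from $\mu_2\leq\mu_3$. \qed

\subsection{Proof of Theorem \ref{thm_sym}}
Let $\sigma$ be the rotation. Then $\Phi\circ\sigma$ is again a slit map with centre $\omega_1$, so $\Phi\circ\sigma=\zeta\Phi$ with $|\zeta|=1$. Since $\Phi$ is injective, $\zeta$ is a primitive $q$-th root of unity. Set $F_0=1$ and $F_k=g_{|k|}(\psi)e^{ik\Theta}$ for $k\neq0$. These functions are pairwise Dirichlet-orthogonal, and $F_k\circ\sigma=\zeta^kF_k$. Hence $F_k$ and $F_l$ are also orthogonal in $L^2(\Omega)$ unless $q$ divides $k-l$. In particular $F_k$ has mean zero for $0<|k|<q$, and $b=0$.

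For $j\leq q$, choose $j$ consecutive integers $k$ with $|k|\leq\lfloor j/2\rfloor$. They are distinct modulo $q$, so on the span of the corresponding $F_k$ the Rayleigh quotient is at most $\kappa_{\lfloor j/2\rfloor}(\Omega)$. The min-max principle and Theorem \ref{thm_comp} give \eqref{sym1}.

For \eqref{sym2}, apply \eqref{hersch} to the first $N-1$ terms of the sequence $F_1,F_{-1},F_2,F_{-2},\dots$, which have mean zero because $\lfloor N/2\rfloor<q$, and use Theorem \ref{thm_comp} again. Strictness comes from the same theorem. \qed

\subsection{Proof of Theorem \ref{thm_disk}}
If $K=1$, choose $\omega_0$ with $|\omega_0|\geq S$; then $S\leq2\pi$. Thus $I$ is increasing on $[0,S]$ in all cases.

Identify $B$ conformally with $\D$, its centre going to $0$. The eigenvalue $\mu_2(B)$ has an eigenfunction $U(w)=v(\log|w|)\,w/|w|$ with $v>0$ on $(-\infty,0]$, see \cite{Ba,AB}. It satisfies
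$$
v''=\Big(1-\frac{\mu_2(B)}{2\pi}G_B\Big)v,\qquad v'(-\infty)=v'(0)=0.
$$
Since $G_B=I(\alpha_B)$ is strictly increasing, $v''$ is first positive and then negative. Hence $v'>0$ on $(-\infty,0)$.

Take $\Phi$ as in Theorem \ref{thm_centre} and put $F=U\circ\Phi$. Then
\begin{equation}\label{disk1}
\int_\Omega|dF|^2=\int_{\Phi(\Omega)}|dU|^2\leq\int_B|dU|^2,
\end{equation}
with strict inequality if the centre of $\Phi$ is a hole. Lemma \ref{lem_level} with $h=0$ gives $\alpha'\geq I(\alpha)$ a.e., while $\alpha_B'=I(\alpha_B)$ and $\alpha(0)=\alpha_B(0)=S$. So for $-T<t<0$,
$$
\int_{\alpha(t)}^S\frac{da}{I(a)}\geq-t=\int_{\alpha_B(t)}^S\frac{da}{I(a)}.
$$
Setting $\alpha=0$ for $t\leq-T$, we get $\alpha\leq\alpha_B$ on $(-\infty,0)$. Integrating by parts,
\begin{equation}\label{disk2}
\int_\Omega|F|^2=v(0)^2S-\int_{-\infty}^0(v^2)'\alpha\,dt\geq v(0)^2S-\int_{-\infty}^0(v^2)'\alpha_B\,dt=\int_B|U|^2.
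\end{equation}
The inequality of the theorem follows from \eqref{disk1}, \eqref{disk2} and \eqref{hersch} applied to $F,\overline F$.

If equality holds, the centre is a point by \eqref{disk1}, and $\alpha=\alpha_B$ by \eqref{disk2}. Then $G=I(\alpha)$ a.e., and $\Omega$ is a disk by Lemma \ref{lem_level}. Conversely, $\mu_2(B)=\mu_3(B)$. \qed

\begin{rem}\label{rem_H}
In \cite[Section 4]{BLMN} one finds a spherical domain $\Omega'$, a cap with four small holes, which is invariant under the rotation by $\pi/2$ about the centre of the cap and satisfies $\mu_2(\Omega')>\mu_2(B)$, where $|B|=|\Omega'|$. Let $\omega_0$ be the exterior of the cap, let $\omega_1$ be a disk of radius $\delta$ about its centre, and put $\Omega=\Omega'\setminus\overline{\omega_1}$. Then $b=0$ by symmetry, and $\Omega^\star$ is $B$ minus a concentric disk of radius $\delta$. Neumann eigenvalues are continuous under the removal of a small disk \cite[Section 3]{BLMN}, so $\mu_2(\Omega)>\mu_2(\Omega^\star)$ for small $\delta$. Thus the hypotheses made on the sphere cannot be omitted from Theorems \ref{main}, \ref{thm_sym} and \ref{thm_disk}.
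\end{rem}

\section{Proof of Theorem \ref{thm_comp}}\label{sec_comp}

As $G$ may be unbounded, we construct a trial function instead of differentiating the eigenvalue as in \cite{PS2}. Fix $k\geq1$ and put $h=|\omega_1|$. Let $R$ be the logarithmic derivative $(g_k^\star)'/g_k^\star$, regarded as a function of the area variable $a=\alpha^\star(t)\in[0,S]$. By \eqref{ode} and \eqref{Gstar}, $R$ is smooth and
\begin{equation}\label{riccati}
R'(a)=\frac{k^2-R(a)^2}{I(h+a)}-\frac{\mu_{k1}}{2\pi},\qquad R(0)=R(S)=0.
\end{equation}
We claim that $|R|<k$. By \eqref{riccati}, $R'<0$ wherever $|R|=k$. On the other hand, $R'\geq0$ at the first point where $R=k$ and at the last point where $R=-k$. So there are no such points, and the claim follows.

Now we pass to $\Omega$. For $t\in[-T,0]$ define
$$
P(t)=R(\alpha(t)),\qquad g(t)=\exp\int_0^tP.
$$
The function $P$ is absolutely continuous and vanishes at both endpoints, and $g'=Pg$. From \eqref{riccati} and $\alpha'=G$ we obtain, almost everywhere,
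$$
(Pg^2)'=(k^2-P^2)\Big(\frac{G}{I(h+\alpha)}-1\Big)g^2+g'^2+k^2g^2-\frac{\mu_{k1}}{2\pi}Gg^2.
$$
Integration over $(-T,0)$ gives
$$
\mu_{k1}\int_{-T}^0g^2G\,dt-2\pi\int_{-T}^0(g'^2+k^2g^2)\,dt=2\pi\int_{-T}^0(k^2-P^2)\Big(\frac{G}{I(h+\alpha)}-1\Big)g^2\,dt.
$$
Under \eqref{H}, Lemma \ref{lem_level} applies, and the right-hand side is non-negative because $|P|<k$. Using $g$ in \eqref{kappa} we get $\kappa_k(\Omega)\leq\mu_{k1}$. If equality holds, then $G=I(h+\alpha)$ a.e., so $\Omega$ is a round annulus by Lemma \ref{lem_level}. It has area $S$ and a hole of area $h$, hence it is congruent to $\Omega^\star$. \qed

\section{Proof of Theorem \ref{thm_centre}}\label{sec_centre}

By Theorem \ref{koebe} iii) we identify $\Omega$ with $D=\D\setminus(\overline{D_1}\cup\dots\cup\overline{D_m})$, where the $D_j$ are round disks. The area measure of $\Omega$ becomes a measure $\lambda$ on $D$ of mass $S$. We construct a continuous family of maps $\Phi_p$ indexed by \emph{all} the points $p\in\overline\D$.

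\smallskip

{\bf Step 1: the potentials.} Let $\eta_j$ be the harmonic function in $D$ equal to $1$ on $\bd D_j$ and to $0$ on the rest of $\bd D$. Extend it continuously to $\overline\D$ by constants in the disks. Let $\mathcal G(z,p)=-\log|z-p|+O(1)$ be the Dirichlet Green function of $D$, and set $\mathcal G(\cdot,p)=0$ for $p\in\overline\D\setminus D$.

By the $j$-th \emph{flux} of a function we mean $\frac1{2\pi}$ times the integral over $\bd D_j$ of its derivative along the outer normal of $D$. For a function harmonic near $\bd D_j$ it can be computed on a slightly larger circle. The $j$-th flux of $\eta_k$ is $\Lambda_{jk}=\frac1{2\pi}\int_D\langle d\eta_j,d\eta_k\rangle$, and the matrix $\Lambda$ is positive definite. For $p\in D$, the $j$-th flux of $-\mathcal G(\cdot,p)$ is $\eta_j(p)$. Define
$$
\psi_p=-\mathcal G(\cdot,p)-\sum_{j,k=1}^m(\Lambda^{-1})_{jk}\,\eta_j(p)\,\eta_k,\qquad p\in\overline\D.
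$$
For $p\in D$ this is, up to a factor, the hydrodynamic Green function of \cite{Lin}. The function $\psi_p$ vanishes on $\bd\D$ and is constant on each $\bd D_j$. There are three cases.
\begin{itemize}
\item If $p\in D$, then $\psi_p-\log|z-p|$ is harmonic in $D$ and all fluxes of $\psi_p$ vanish.
\item If $p\in\overline{D_j}$, then $\psi_p$ is harmonic in $D$, its $j$-th flux is $-1$ and the others vanish.
\item If $|p|=1$, then $\psi_p=0$.
\end{itemize}
In the first two cases let $\Phi$ be a slit map with centre $p$, respectively $D_j$. Then $\log|\Phi|$ has the same properties, the fluxes being computed from winding numbers about $0$. So $\psi_p-\log|\Phi|$ is a linear combination of the $\eta_k$ with zero fluxes. As $\Lambda$ is invertible, $\psi_p=\log|\Phi|$.

\smallskip

{\bf Step 2: the maps.} Let $\beta_p(z)=(z-p)/(1-\bar pz)$; note that $\beta_p\equiv-p$ when $|p|=1$. In each of the three cases, $\psi_p-\log|\beta_p|$ is harmonic in $D$ with zero fluxes. Fix $z_0\in D$. There is then a unique holomorphic function $H_p$ on $D$ with
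$$
\operatorname{Re}H_p=\psi_p-\log|\beta_p|,\qquad\operatorname{Im}H_p(z_0)=0.
$$
Put $\Phi_p=\beta_pe^{H_p}$, so that $|\Phi_p|=e^{\psi_p}$. By Step 1, $\Phi_p$ is a slit map if $|p|<1$. If $|p|=1$, then $H_p=0$ and $\Phi_p\equiv-p$.

Let $p_\ell\to p$ in $\overline\D$. Then $\mathcal G(\cdot,p_\ell)\to\mathcal G(\cdot,p)$ locally uniformly in $D\setminus\{p\}$. For $p\in\bd D$, this follows from the symmetry of $\mathcal G$, its vanishing on the boundary and Harnack's inequality. Hence $\operatorname{Re}H_{p_\ell}\to\operatorname{Re}H_p$ locally uniformly in $D\setminus\{p\}$, and in $D$ by the maximum principle. It follows that $H_{p_\ell}\to H_p$ and $\Phi_{p_\ell}\to\Phi_p$ locally uniformly in $D$.

\smallskip

{\bf Step 3: conclusion.} By dominated convergence, $W(p)=\int_DU\circ\Phi_p\,d\lambda$ is continuous on $\overline\D$. For $|p|=1$ we have $W(p)=-cSp$. By Brouwer's theorem $W$ vanishes at some $p\in\D$, and $\Phi_p$ is the required map. \qed

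\section{Proof of Theorem \ref{thm_sup}}\label{sec_sup}

Every domain in the two classes has $\mu_2(\Omega)<\mu_2(B)$. In case i) this follows from Theorem \ref{thm_disk}, since $|\omega_0|=4\pi-S-h\geq S$ when $K=1$. In case ii) it is Weinberger's theorem \cite{W}. We have to approach the value $\mu_2(B)$. The following lemma, in $M_K$ or in $\mathbb R^n$, shows that a set of any size can be turned into a hole at almost no cost.

\begin{lem}\label{lem_wall}
Let $A$ be a smooth domain and $E$ a bounded smooth open set. Suppose that $\bd E$ is transversal to $\bd A$, that each component of $\bd E$ meets $A$, and that $D=A\setminus\overline E$ is connected. For every $\eta>0$ there are smooth open sets $E'\supset\overline E$, arbitrarily close to $E$ in the $C^2$ sense, such that the domain $\Omega=(A\cup E')\setminus\overline E$ satisfies
$$
\frac1{\mu_2(\Omega)}\leq\frac1{\mu_2(D)}+\eta.
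$$
If a finite group of isometries preserves $A$ and $E$, then $E'$ can be chosen invariant.
\end{lem}

\begin{proof}
Let $\Sigma=\bd E$, with outer unit normal $\nu$. Take an open set $V$, relatively compact in $\Sigma\cap A$, which meets every component of $\Sigma$. Choose $f\in C^\infty(\Sigma)$ equal to $1$ outside $V$ and with mean zero on each component, and solve $\Delta_\Sigma\phi=f$. In the presence of a group we take $V$, $f$ and $\phi$ invariant. Put $c=3/\eta$ and $w=e^{-c\phi}$. For $v\in H^1(\Sigma)$,
$$
\int_\Sigma fv^2w=\int_\Sigma\big(2v\langle d\phi,dv\rangle-c\,v^2|d\phi|^2\big)w\leq\frac1c\int_\Sigma|dv|^2w.
$$
Hence, with $C=\max|1-f|$,
\begin{equation}\label{hardy}
\int_\Sigma v^2w\leq\frac1c\int_\Sigma|dv|^2w+C\int_Vv^2w.
\end{equation}

For small $\eps>0$, the map $X(y,\tau)=\exp_y(\eps\tau w(y)\nu(y))$ is a diffeomorphism of $\Sigma\times(0,1)$ onto a collar $T_\eps$ outside $E$, and it sends $V\times(0,1)$ into $D$. Set $E'=\overline E\cup T_\eps$. Then $\Omega=D\cup T_\eps$, and $\Omega$ is Lipschitz by transversality. The Jacobian of $X$ is $\eps w(y)(1+O(\eps))$, and the differential of $X(\cdot,\tau)$ has norm $1+O(\eps)$. Given $u\in H^1(\Omega)$, apply \eqref{hardy} to $v=u\circ X(\cdot,\tau)$ and integrate in $\tau$. For small $\eps$ we get
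$$
\int_{T_\eps}u^2\leq\frac2c\int_{T_\eps}|du|^2+2C\int_{T_\eps\cap D}u^2.
$$
Suppose now that $\int_Du=0$. By the H\"older and Sobolev--Poincar\'e inequalities on the fixed domain $D$, the last integral is at most $o(1)\int_D|du|^2$ as $\eps\to0$, uniformly in $u$. Therefore
$$
\int_\Omega u^2\leq\int_Du^2+\int_{T_\eps}u^2\leq\Big(\frac1{\mu_2(D)}+\frac2c+o(1)\Big)\int_\Omega|du|^2.
$$
This holds on a subspace of codimension one, so the min-max principle gives the result.
\end{proof}

We apply the lemma with $A=B$. Let $r_0$ be the radius of $B$. In each case we find sets $E_\delta$ of measure $h$ such that $D_\delta=B\setminus\overline{E_\delta}$ satisfies
\begin{equation}\label{Ddelta}
|D_\delta|\to S,\qquad\liminf_{\delta\to0}\mu_2(D_\delta)\geq\mu_2(B).
\end{equation}

\smallskip

{\bf Case i).} Let $E_\delta$ be a geodesic disk of area $h$, centred on a fixed ray from the centre of $B$, which overlaps $B$ to depth $\delta$. On the sphere this is possible because $S+h<4\pi$. In polar coordinates $D_\delta=\{r<r_\delta(\theta)\}$, where $r_\delta\to r_0$ in the Lipschitz norm. Radial rescaling maps $B$ onto $D_\delta$ with bi-Lipschitz constants tending to $1$, and \eqref{Ddelta} follows. The curves $\bd B$ and $\bd E'$ cross at exactly two points, so the domain given by Lemma \ref{lem_wall} is doubly connected, with hole $E_\delta$.

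\smallskip

{\bf Case ii).} Centre $B$ at $0$ and write $x=(x',x_n)$. For small $\delta$ there is a smooth convex open set $E_\delta$ of volume $h$, symmetric in the coordinate hyperplanes, which coincides with the cylinder $\{|x'|<\delta\}$ in the slab $\{|x_n|<2r_0\}$. Then $D_\delta=B\cap\{|x'|>\delta\}$ is connected, because $n\geq3$.

Let $\delta\leq r_0/4$. Each $x\in D_\delta$ lies in the convex subset $\{y\in B:y'\cdot x'>\delta|x'|\}$ of $D_\delta$, which contains a ball of radius $r_0/4$. So the $D_\delta$ satisfy the cone condition with a fixed cone. Consequently, for some $p>2$, the embeddings $H^1(D_\delta)\subset L^p(D_\delta)$ are uniformly bounded \cite[Theorem 4.12]{AF}.

Take a sequence $\delta\to0$ along which $\mu_2(D_\delta)$ tends to a finite limit $\mu$, and corresponding $L^2$-normalised eigenfunctions. A subsequence converges to a function $u$, weakly in $H^1$ and strongly in $L^2$ on each fixed $D_{\delta_0}$. The uniform $L^p$ bound gives $\int_Bu=0$ and $\int_Bu^2=1$. Lower semicontinuity gives $\int_{B\cap\{x'\neq0\}}|du|^2\leq\mu$. The axis has zero $(n-1)$-dimensional measure, so $u\in H^1(B)$. Hence $\mu\geq\mu_2(B)$, which proves \eqref{Ddelta}.

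The set $E'$ of Lemma \ref{lem_wall} is close to $E_\delta$, so it is strictly star-shaped about $0$, and so is $B\cup E'$. The resulting domain is therefore homeomorphic to a shell. It has the required symmetries, and its hole is $E_\delta$.

\smallskip

{\bf Adjusting the measure.} In both cases we have obtained domains $\Omega_\ell$ with all the required properties, except that we only know $|\Omega_\ell|\to S$, and with $\liminf\mu_2(\Omega_\ell)\geq\mu_2(B)$. They coincide with $B$ in a fixed open set which meets $\bd B$ and is disjoint from the holes. Choose a smooth vector field supported in this set, with non-zero flux through $\bd B$, and symmetric in case ii). Its flow at suitable times $s_\ell\to0$ takes $\Omega_\ell$ to domains of measure exactly $S$, with the same holes. It changes $\mu_2$ by factors tending to $1$. This completes the proof. \qed

\begin{rem}
In $\mathbb R^2$, take for $A$ a round annulus and for $E$ two opposite disks of any given area which slightly overlap $A$ from outside. The same argument gives centrally symmetric domains with three holes and with $\mu_2$ arbitrarily close to $\mu_2(A)$. At fixed area, $\mu_2$ of a round annulus strictly decreases as its hole grows \cite[Corollary 1.7]{ABD}. So in Theorems \ref{main} and \ref{thm_sym} the area of $\omega_1$ cannot be replaced by the total area of the holes.
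\end{rem}

\end{document}
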